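\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\title[Division and composition over local fields]{Division and composition of smooth functions\\ over non-Archimedean local fields}
\author{Claude}
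\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the division problem and the composite function problem for $C^\infty$ functions with values in a non-Archimedean local field of any characteristic. Finitely many analytic vectors always generate a closed module of smooth functions. For an analytic matrix $A$ and a proper analytic map $\varphi$, a formally solvable equation $f=A\cdot(g\circ\varphi)$ has solutions of every finite class $C^m$. All such equations have smooth solutions exactly when a uniform Chevalley estimate holds. We prove this estimate for algebraic data and for generically submersive maps, and show that it can fail. The consequences include division of distributions of finite order by analytic functions, and the theorems of Glaeser on composite functions and of Schwarz on smooth invariants of finite groups.
\end{abstract}

\maketitle

\section{Introduction}

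Let $K$ be a non-Archimedean local field of arbitrary characteristic, with valuation ring $\OO$. All functions take values in $K$. A function is of class $C^m$ if its partial divided differences of total order $\le m$ extend continuously (cf.~\cite{Schi,Gl1}), and smooth if it is of class $C^m$ for all $m$. Our subject is the equation
$$ f=\Phi(g):=A\cdot(g\circ\varphi). $$
Here $X$ is a finite disjoint union of copies of $\OO^d$, $\varphi:X\to\OO^n$ is a map, and $A$ is a $q\times t$ matrix of functions on $X$. On each copy, the entries of $\varphi$ and $A$ are restricted power series with coefficients in $\OO$. The vector $f\in C^\infty(X)^q$ is given and $g:\OO^n\to K^t$ is unknown.

\begin{remark}
Analytic data on any compact $K$-analytic manifold take this form after a partition into balls and a rescaling. A proper analytic map of second countable manifolds is reduced to the compact case by partitioning the target into balls.
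\end{remark}

Write $\hat f_a$ for the Taylor series of $f$ at $a$. For $b=\varphi(a)$, let
$$ \hat\Phi_a:K[[y-b]]^t\to K[[x-a]]^q $$
be the map induced by $\Phi$. A smooth solution can exist only under

\vspace{1ex}

{\bf Condition (F).} {\em For each $b\in\OO^n$ there is $G\in K[[y-b]]^t$ with $\hat f_a=\hat\Phi_a(G)$ for all $a\in\varphi^{-1}(b)$.}

\vspace{1ex}

Whether (F) suffices is the \emph{division problem} when $\varphi$ is the identity, and the \emph{composite function problem} when $A=1$. Both have classical solutions over $\mathbb R$. As far as we know, neither has been solved in several variables over a non-Archimedean field, even over $\mathbb Q_p$.

Section~2 describes smooth functions as rapidly convergent series of locally analytic ones, and Section~3 contains a lifting lemma for approximate zeros. From these we deduce, in Section~4, the division theorem.

\begin{theorem}\label{div}
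Let $A$ be a $q\times t$ matrix over the Tate algebra $K\langle x_1,\dots,x_d\rangle$. A vector $f\in C^\infty(\OO^d)^q$ belongs to $A\cdot C^\infty(\OO^d)^t$ if and only if $\hat f_a\in A\cdot K[[x-a]]^t$ for every $a\in\OO^d$. In particular, the module $A\cdot C^\infty(\OO^d)^t$ is closed.
\end{theorem}

Section~5 gives a finiteness principle for interpolation. In Section~6 we combine it with Theorem~\ref{div}, applied on the Cartesian powers of $X$, to treat an arbitrary map $\varphi$.

\begin{theorem}\label{finite}
A vector $f\in C^\infty(X)^q$ satisfies {\rm (F)} if and only if, for every $m$, the equation $f=\Phi(g)$ has a solution of class $C^m$.
\end{theorem}

The passage to $m=\infty$ is governed by the modules of formal relations
$$ \cR_b:=\bigcap_{a\in\varphi^{-1}(b)}\ker\hat\Phi_a\subset K[[y-b]]^t, $$
through the following uniform Chevalley estimate.

\vspace{1ex}

{\bf Condition (C).} {\em For each $k$ there is $l$ with the following property. If $b\in\OO^n$ and $G\in K[y]^t$ satisfy
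$$ |\Phi(G)(x)|=O(|\varphi(x)-b|^l),\qquad x\in X, $$
then $G\in\cR_b+(y-b)^kK[[y-b]]^t$. The implied constant may depend on $b$ and $G$.}

\begin{theorem}\label{crit}
The following are equivalent:
\begin{enumerate}
\item[(i)] each smooth $f$ satisfying {\rm (F)} equals $\Phi(g)$ for a smooth $g$;
\item[(ii)] $\Phi(C^\infty(\OO^n)^t)$ is closed in $C^\infty(X)^q$;
\item[(iii)] condition {\rm (C)} holds.
\end{enumerate}
\end{theorem}

In Section~7 we verify (C) in the two main cases, and give analytic data for which it fails (Example~\ref{ex}).

\begin{theorem}\label{cases}
The conditions of Theorem~\ref{crit} hold in each of these cases:
\begin{enumerate}
\item[(a)] $A=1$, and $\varphi$ is a submersion on a dense subset of $X$;
\item[(b)] $X$ is a compact open subset of $V(K)$ for a smooth affine variety $V$, and the entries of $A$ and $\varphi$ are regular functions on $V$.
\end{enumerate}
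\end{theorem}

Section~8 contains applications to flatness, division of distributions, differential equations for power series of logarithmic growth, and invariants of finite groups.

We close with the origin of these statements. Over $\mathbb R$, Theorem~\ref{div} is due to H\"ormander~\cite{Ho} for one polynomial, \L{}ojasiewicz~\cite{Lo} for one analytic function, and Malgrange~\cite{Ma} in general. Case~(a) of Theorem~\ref{cases} corresponds to Glaeser's theorem~\cite{Gla}, and case~(b) to a theorem of Bierstone--Milman~\cite{BM1}. For $A=1$, the real models of Theorems~\ref{finite} and~\ref{crit} are the results of Bierstone--Milman--Paw\l{}ucki~\cite{BMP} and Bierstone--Milman~\cite{BM2}. The closest non-Archimedean result known to us is the differentiable preparation theorem of A'Campo~\cite{AC}.

The real theory of composite functions uses the geometry of subanalytic sets. No comparable description of the sets $\varphi(X)$ is known over $\mathbb F_p((T))$. Our proofs use neither stratifications, nor quantifier elimination, nor resolution of singularities.

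\section{Analytic preliminaries}

Fix a uniformizer $\pi$ and put $r_k=|\pi|^k$. Vectors carry the maximum norm. A ball of \emph{level} $k$ is a closed ball of radius $r_k$. For a ball $B$, let $\|\cdot\|_B$ be the Gauss norm on power series convergent on $B$. By rescaling and equivalence of norms, there are constants $c_m$, independent of $B$, such that
\begin{equation}\label{norms}
\|P\|_B\le c_m\sup_B|P|\qquad\text{for polynomials $P$ of degree $<m$.}
\end{equation}
Let $\cA_k$ be the algebra of functions given on each ball of level $k$ by a convergent power series, and put $\|h\|_k=\max_B\|h\|_B$.

For $m\ge1$, let $\Lambda^m$ consist of the functions
\begin{equation}\label{series}
g=\sum_{k\ge0}g_k,\qquad g_k\in\cA_k,\quad \|g_k\|_k\le Cr_k^m .
\end{equation}
The infimum of the possible constants $C$ is a complete ultrametric norm $\|g\|_{(m)}$. It increases with $m$, and $\|h\|_{(m)}\le r_k^{-m}\|h\|_k$ for $h\in\cA_k$. Expansions of this kind are familiar from the work of Amice (cf.~\cite{Am,Co}).

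Let $J_yg_k$ be the Taylor polynomial of $g_k$ at $y$ of degree $<m$, and put $J_yg=J^m_yg:=\sum_kJ_yg_k$. By the Cauchy estimates, this sum converges and its coefficients are bounded by $C$.

\begin{lemma}\label{jets}
Let $g$ be as in \eqref{series}, let $B$ be a ball of level $j$, and let $y,y'\in B$. Then:
\begin{enumerate}
\item[(a)] $|g-J_yg|\le Cr_j^m$ on $B$;
\item[(b)] $\|J_yg-J_{y'}g\|_B\le Cr_j^m$;
\item[(c)] if $\|J_yg\|_B\le Cr_j^m$, then $1_Bg$ has an expansion \eqref{series} with the same $C$, supported on $B$, whose terms of index $<j$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
The Cauchy estimates give $\|g_k-J_yg_k\|_B\le Cr_j^m$ for $k\le j$, and $\|J_yg_k\|_B\le Cr_j^m$ for $k>j$. Hence $\|g_0+\dots+g_j-J_yg\|_B\le Cr_j^m$, and all three assertions follow.
\end{proof}

By (a) and \eqref{norms}, $J_yg$ does not depend on the expansion. We also have
$$ C^m\subset\Lambda^m\subset C^{m-1}. $$
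Indeed, Taylor's formula approximates a $C^m$ function on each ball of level $k$ by a polynomial of degree $<m$, with error $O(r_k^m)$. By \eqref{norms}, the successive differences of these polynomials form a series \eqref{series}. Conversely, the divided differences of order $e$ of $h\in\cA_k$ are continuous and bounded by $r_k^{-e}\|h\|_k$. This is the Cauchy estimate if the nodes lie in one ball of level $k$, and follows by induction on $e$ otherwise.

Thus $C^\infty=\bigcap_m\Lambda^m$, and the norms $\|\cdot\|_{(m)}$ define its Fr\'echet topology. The $J^m_yg$ are the truncations of $\hat g_y$. The map $\varphi$ is $1$-Lipschitz and composition with it does not increase $\|\cdot\|_k$, so $\Phi$ is bounded for each norm $\|\cdot\|_{(m)}$. For the open mapping, closed graph and Hahn--Banach theorems over $K$, see~\cite{Schn}.

\begin{lemma}\label{closed}
Condition {\rm (F)} holds as soon as, for every $l$, it holds modulo terms of degree $\ge l$. The space $\cF$ of smooth vectors satisfying {\rm (F)} is closed.
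\end{lemma}

\begin{proof}
Fix $b$. The solutions modulo degree $l$ form an inverse system of finite-dimensional affine spaces. If they are non-empty, so is the limit, because images stabilize. For fixed $l$ we have a linear system in finitely many unknowns. It is solvable exactly when all its finite subsystems are, and each of these imposes a closed condition on $f$.
\end{proof}

\section{Lifting of approximate zeros}

Put $\cT=K\langle x_1,\dots,x_d\rangle$. Let $K^*\supset\OO^*$ be the ultrapowers of $K$ and $\OO$ with respect to a non-principal ultrafilter on $\mathbb N$. Fix a sequence $\rho=(\rho_i)$ of positive reals tending to $0$. Inequalities between sequences are understood to hold for almost all $i$. Define
\begin{align*}
\cS&=\{\xi\in K^*: |\xi|\le\rho^{-\varepsilon}\text{ for every real }\varepsilon>0\},\\
\fm&=\{\xi\in K^*: |\xi|\le\rho^{\varepsilon}\text{ for some real }\varepsilon>0\},\\
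\fn&=\{\xi\in K^*: |\xi|\le\rho^{N}\text{ for every }N\in\mathbb N\}.
\end{align*}
Then $\cS$ is a valuation ring containing $K$ and $\OO^*$. Its maximal ideal is $\fm$, and $\fn$ is an ideal of $\cS$.

The next lemma is a form of Greenberg's theorem~\cite{Gr}. Its proof follows the ultraproduct method of~\cite{BDLD,MB}.

\begin{lemma}\label{lift}
Let $a\in(\OO^*)^d$, let $\fp$ be the prime ideal $\{h\in\cT:h(a)\in\fm\}$, and let $\kappa$ be the fraction field of $\cT/\fp$. There is a zero $a'\in(\OO^*)^d$ of $\fp$ with $a'\equiv a \bmod\fm$. Evaluation at $a'$ embeds $\kappa$ into $\cS$.
\end{lemma}

\begin{proof}
Let $e$ be the height of $\fp$. We first show that the Jacobian matrix of generators of $\fp$ has rank $e$ over $\kappa$. In characteristic zero this is generic smoothness.

In characteristic $p$, let $\lambda_j$ be a basis of $K$ over $K^p$. By equivalence of norms, $|\sum\lambda_j\xi_j^p|\ge c\max|\xi_j|^p$ on $K$, with $c>0$, and hence on $K^*$. So $\cS/\fm$, and its subfield $\kappa$, are separable over $K$. This gives $[K\kappa^p:\kappa^p]=[K:K^p]$. Noether normalization gives $[\kappa:\kappa^p]=p^{d-e}[K:K^p]$. Thus $\dim_\kappa\Omega_{\kappa/K}=d-e$. Since $\Omega_{\cT/K}$ is free on the $dx_j$, the rank is $e$.

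Choose $h_1,\dots,h_e\in\fp$ of norm $\le1$ with a Jacobian minor $\delta\notin\fp$ of size $e$. They generate the maximal ideal of the regular local ring $\cT_\fp$, so $\sigma\fp\subset(h_1,\dots,h_e)$ for some $\sigma\notin\fp$. As $h_j(a)/\delta(a)^2\in\fm$, Hensel's lemma, applied for almost all $i$, gives a common zero $a'\equiv a\bmod\fm$ of the $h_j$.

For $h\notin\fp$, the element $h(a')$ is congruent to $h(a)$ and hence is a unit of $\cS$. In particular $\sigma(a')\ne0$, so $\fp$ vanishes at $a'$. The last assertion follows too.
\end{proof}

We recover the ultrametric \L{}ojasiewicz inequality (cf.~\cite{Scha}).

\begin{corollary}\label{loj}
For each $b\in\OO^n$ there is $\eta\in(0,1]$ with the following property. Each $a\in X$ with $|\varphi(a)-b|$ small enough lies within distance $|\varphi(a)-b|^\eta$ of a point of $\varphi^{-1}(b)$ in the same copy of $\OO^d$.
\end{corollary}

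\begin{proof}
Otherwise one copy contains points $a_i$ with $0<\rho_i:=|\varphi(a_i)-b|\to0$ and with no point of the fiber within distance $\rho_i^{1/i}$. The components of $\varphi-b$ lie in $\fp$, so this contradicts Lemma~\ref{lift}.
\end{proof}

\begin{lemma}\label{flat}
Let $\fp$ be any prime ideal of $\cT$, with residue field $\kappa$. The homomorphism $\tau:\cT\to\kappa[[z]]$, which expands $h(x+z)$ in powers of $z$ and reduces the coefficients modulo $\fp$, is flat.
\end{lemma}

\begin{proof}
Put $S=\cT/\fp$. The algebra $S\langle x\rangle$ is flat over $\cT$, since on finite $\cT$-modules the base change is the exact functor $M\mapsto M\widehat\otimes_KS$. Let $\bar x$ be the image of $x$ in $S^d$, and put $z=x-\bar x$. The completion of the Noetherian ring $S\langle x\rangle=S\langle z\rangle$ at the prime $(z)$ is $\kappa[[z]]$, and the composite map is $\tau$.
\end{proof}

\section{Proof of the division theorem}

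Necessity is clear, and closedness will follow from Lemma~\ref{closed}. We may assume that the entries of $A$ have norm $\le1$. Let $f$ satisfy the formal condition. We first construct approximate solutions and then correct their differences.

\begin{lemma}\label{approx}
For each $N$ and all large $j$, there is $g\in\cA_j^t$ with $\|g\|_j\le r_j^{-1}$ and $\sup|Ag-f|\le r_j^N$.
\end{lemma}

\begin{proof}
Otherwise the assertion fails on a sequence of balls $B=(B_i)$ whose radii $\rho_i$ tend to $0$. Take $a\in B$, and let $a'$ and $\kappa\subset\cS$ be given by Lemma~\ref{lift}. Put $z=x-a'$. For some real $\eta>0$ we have $|z|\le\rho^\eta$ on $B$. Choose $l$ with $\eta l-1\ge N$.

Consider the congruence
$$ A(a'+z)\,G(z)\equiv J^l_{a'}f \pmod{(z)^l},\qquad \deg G<l. $$
This is a finite linear system for the coefficients of $G$. Its matrix has entries in $\kappa$, and its right side is bounded, hence has entries in $\cS$. It is solvable over $K^*$ by hypothesis. Gaussian elimination over $\kappa$ therefore gives a solution over $\cS$.

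For this solution $\|G\|_B\le\rho^{-1}$. By Lemma~\ref{jets}(a), also $|AG-f|\le\rho^{\eta l-1}\le\rho^N$ on $B$. This contradicts the choice of the $B_i$.
\end{proof}

\begin{lemma}\label{correct}
For each $m$ there is an integer $i\ge1$ with the following property. If $j\ge i$ and $h\in\cA_j^t$ satisfies
$$ \|h\|_j\le r_j^{-1},\qquad \sup|Ah|\le r_j^{i^2}, $$
then there is $u\in\cA_{ij}^t$ with $Au=0$ and $\|h-u\|_{ij}\le r_{ij}^m$.
\end{lemma}

\begin{proof}
Suppose that for every $i$ there is a counterexample $j_i$, $h_i$. Choose a ball $B_i$ of level $ij_i$ on which no suitable $u$ exists, and let $\rho_i$ be its radius. Then $h=(h_i)$ is analytic on the concentric ball of radius $\rho^{1/i}$. On that ball its norm is $\le\rho^{-1/i}$, and $|Ah|\le\rho^i$.

Choose $a'$, $\kappa$, $z$ and $\eta$ for $B=(B_i)$ as in the previous proof. The point $a'$ lies in the larger ball. The coefficients of $z^\alpha$ in $h$ and in $Ah$ are therefore bounded by $\rho^{-(1+|\alpha|)/i}$. In particular, for each fixed $\alpha$ they lie in $\cS$.

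We claim that those of $Ah$ lie in $\fn$. Fix $N$. On the ball $|z|\le\rho$, both $Ah$ and the sum of its terms of degree $\ge N$ are bounded by $\rho^{N-1}$. By \eqref{norms}, for $|\alpha|<N$ the coefficient of $z^\alpha$ is bounded by $c_N\rho^{N-1-|\alpha|}$. As $N$ is arbitrary, the claim follows.

Let $D$ be a matrix over $\cT$ whose columns generate the kernel of $A$ on $\cT^t$. By Lemma~\ref{flat}, the columns of $\tau(D)$ generate the kernel of $\tau(A)$. Choose $l$ with $\eta l-1\ge m$. The Artin--Rees lemma gives $l'\ge l$ such that, for $H\in\kappa[z]^t$ of degree $<l'$,
$$ \tau(A)H\equiv0 \bmod (z)^{l'}\quad\Longrightarrow\quad H\equiv\tau(D)G\bmod(z)^l $$
for some $G$ of degree $<l$. This is an inclusion of vector spaces over $\kappa$, so it persists after tensoring with $\cS/\fn$.

Apply it to the Taylor polynomial of $h$. We obtain a polynomial vector $G$ over $\cS$ such that the coefficients of $h-DG$ of degree $<l$ lie in $\fn$. By the bound on the coefficients of $h$, the terms of degree $\ge l$ have norm $\le\rho^{\eta l-1}$ on $B$. Hence $\|h-DG\|_B\le\rho^m$. Since $ADG=0$, this contradicts the choice of the $B_i$.
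\end{proof}

We can now finish the proof of Theorem~\ref{div}. By Lemma~\ref{approx}, choose $g_j\in\cA_j^t$ for large $j$ with $\|g_j\|_j\le r_j^{-1}$ and $\sup|Ag_j-f|=O(r_j^N)$ for every $N$. For each $m$, Lemma~\ref{correct} with exponent $m+1$ applies to $h_j=g_j-g_{j-1}$ once $j$ is large. Thus there are $j_0$, integers $m_j\to\infty$ and locally analytic vectors $u_j$ such that
$$ Au_j=0,\qquad \|h_j-u_j\|_{(m_j)}\le r_j\qquad (j>j_0). $$
The series $g=g_{j_0}+\sum_{j>j_0}(h_j-u_j)$ converges in every $\Lambda^m$, and $Ag=\lim Ag_j=f$. \hfill$\Box$

\section{A finiteness principle}

The following proposition is an ultrametric counterpart of a theorem of Fefferman~\cite{Fe}. We borrow from his work the use of Helly's theorem and the induction on sets of leading monomials.

\begin{proposition}\label{fin}
Given $m,n,t$, there is an integer $s$ with the following property. Let $E\subset\OO^n$, and let $H_y\subset K^t$, $y\in E$, be affine subspaces. Suppose that there is a constant $C$ such that, on each subset of $E$ with at most $s$ points, the conditions $g(y)\in H_y$ are satisfied by some $g$ with $\|g\|_{(m)}\le C$. Then they are satisfied on all of $E$ by some $g\in(\Lambda^m)^t$.
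\end{proposition}

The proof occupies this section. Let $\cG$ be the $\OO$-module of vectors having an expansion \eqref{series} with constant $1$. After rescaling, the interpolants in the hypothesis lie in $\cG$.

Let $V$ be the space of polynomial vectors of degree $<m$, and let $\nu=\dim V$. For a ball $B$ of level $k$, put
$$ V_B=\{P\in V:\|P\|_B\le r_k^m\}. $$
For any $y\in B$, this lattice has the basis
\begin{equation}\label{basis}
\pi^{k(m-|\alpha|)}(x-y)^\alpha e_i,\qquad |\alpha|<m,\quad 1\le i\le t .
\end{equation}
Write $B^+$ for the ball of level $k-1$ containing $B$. Then $V_B\subset\pi V_{B^+}$.

Helly's theorem holds in the following form (cf.~\cite{CM}): a family of cosets of bounded $\OO$-submodules of $V$ has a common point if every $\nu+1$ members do. Indeed, any $N\ge\nu+2$ points satisfy a non-trivial affine relation. The point with the largest coefficient is then an affine combination of the others over $\OO$. Applying this to points which each lie in all but one of $N$ cosets proves the finite case by induction. The general case follows by compactness.

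Put $s_0=0$ and $s_{\ell+1}=(\nu+1)s_\ell+1$. For $y\in E$ define
$$ \Gamma_\ell(y)=\bigcap_{S\subset E,\ \#S\le s_\ell}\{J_yg:\ g\in\cG,\ g(x)\in H_x\text{ for }x\in S\cup\{y\}\}. $$
Define $\sigma_\ell(y)$ in the same way, with each $H_x$ replaced by the parallel linear subspace. Both sets decrease with $\ell$. If $s\ge s_{\ell+1}$, Helly's theorem shows that $\Gamma_\ell(y)$ is non-empty. It is then a coset of the $\OO$-module $\sigma_\ell(y)$.

For $y,y'\in E\cap B$ we have
\begin{equation}\label{transport}
\Gamma_{\ell+1}(y)\subset\Gamma_\ell(y')+V_B,\qquad \sigma_{\ell+1}(y)\subset\sigma_\ell(y')+V_B .
\end{equation}
To see this, take $P\in\Gamma_{\ell+1}(y)$. Any $\nu+1$ of the sets $S$, together with $y'$, have a common interpolant $g$ with $J_yg=P$. By Lemma~\ref{jets}(b), $J_{y'}g\in P+V_B$, and Helly's theorem applies. The proof for $\sigma$ is identical.

For $y\in E\cap B$, let $F_\ell(B,y)$ be the image of $\sigma_\ell(y)\cap V_B$ in $V_B/\pi V_B$. Order the indices $(\alpha,i)$ in \eqref{basis} by $|\alpha|$ and then lexicographically. Let $I=I_\ell(B,y)$ be the set of least indices of the non-zero elements of $F_\ell(B,y)$. Put
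$$ \deg I=\sum_{(\alpha,i)\in I}|\alpha|,\qquad \omega(I)=(\#I,-\deg I), $$
and order the values of $\omega$ lexicographically. Then $\#I=\dim F_\ell(B,y)$. Moreover, $I$ has minimal degree among the index sets of non-zero Pl\"ucker coordinates of $F_\ell(B,y)$.

By Lemma~\ref{jets}(c), if $g\in\cG$ and $J_yg\in V_B$, then $1_B\,\pi^{-k}(x_j-y_j)g\in\cG$. Hence $I$ is stable under increasing $\alpha$ within the range $|\alpha|<m$. Consequently the space
$$ W_I=\operatorname{span}_K\{(x-y)^\alpha e_i:\ |\alpha|<m,\ (\alpha,i)\notin I\} $$
does not change if $y$ is replaced by another center. For any ball $B'$, we say that $W_I$ \emph{splits} a subspace of $V_{B'}/\pi V_{B'}$ if the image of $W_I\cap V_{B'}$ is a complement to it.

\begin{lemma}\label{label}
Let $I$ be any index set obtained in this way, let $B$ be a ball of level $\ge1$, and let $y\in E\cap B$. If $W_I$ splits $F_\ell(B^+,y)$ but not $F_\ell(B,y)$, then $\omega(I_\ell(B,y))>\omega(I)$.
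\end{lemma}

\begin{proof}
Lift a basis of $F_\ell(B^+,y)$ to $\sigma_\ell(y)\cap V_{B^+}$, and let $U$ be the $K$-span of the lifts. They form an $\OO$-basis of $U\cap V_{B^+}$. Thus $U\cap V_B\subset\sigma_\ell(y)$, and $\dim F_\ell(B,y)\ge\#I$. If the inequality is strict, we are done. Otherwise $F_\ell(B,y)$ is the reduction of $U\cap V_B$.

Let $p_J$ be the Pl\"ucker coordinates of the lifts in the basis \eqref{basis} of $V_{B^+}$ centered at $y$. Then $|p_J|\le|p_I|=1$. In the corresponding basis of $V_B$, the coordinates are proportional to $\pi^{\deg J}p_J$. By hypothesis, their maximal absolute value is not attained at $I$. Each $J$ at which it is attained therefore has $\deg J<\deg I$.
\end{proof}

\begin{claim}\label{claim}
Let $B$ be a ball of level $\ge1$, $y\in E\cap B$, $P\in\Gamma_\ell(y)$ and $I=I_\ell(B^+,y)$. Suppose that $\omega$ has at most $N$ possible values greater than $\omega(I)$, and that $\ell\ge2N+3$. Then one can assign to each ball $B'\subset B$ meeting $E$ a point $y_{B'}\in E\cap B'$ and a vector $P_{B'}\in\Gamma_1(y_{B'})$ so that
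$$ P_B-P\in V_{B^+},\qquad P_{B'}-P_{B'^{+}}\in V_{B'^{++}}\quad(B'\ne B). $$
\end{claim}

\begin{proof}
We use induction on $N$. For $N=0$, the cases below in which $\omega$ increases do not occur. Put $W=W_I$. Call a ball $B'\subset B$ meeting $E$ \emph{regular} if $W$ splits $F_{\ell'}(B'^{+},y')$ for all $y'\in E\cap B'$ and both $\ell'\in\{\ell-1,\ell-2\}$.

Suppose that $B$ is not regular, with witnesses $y'$ and $\ell'$. By \eqref{transport} and the inclusion $V_B\subset\pi V_{B^+}$, the space $F_{\ell'}(B^+,y')$ contains $F_\ell(B^+,y)$. As $W$ splits only the latter, the inclusion is strict, and $\omega$ increases. Replace $P$ by an element of $\Gamma_{\ell'}(y')\cap(P+V_B)$ and apply the induction hypothesis.

Suppose now that $B$ is regular. For $y'\in E\cap B$, Nakayama's lemma gives
$$ V_{B^+}=(\sigma_{\ell-1}(y')\cap V_{B^+})+(W\cap V_{B^+}). $$
By \eqref{transport} we can therefore choose $Q_{y'}\in\Gamma_{\ell-1}(y')$ with $Q_{y'}-P\in W\cap V_{B^+}$. We assert that
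\begin{equation}\label{near}
Q_{y'}-Q_{y''}\in V_{B'^{+}}\qquad\text{if $B'$ is regular and $y',y''\in E\cap B'$.}
\end{equation}
The difference lies in $W$, and also in $\sigma_{\ell-2}(y'')+V_{B'}$ by \eqref{transport}. If it were outside $V_{B'^{+}}$, its product with a positive power of $\pi$ would have a non-zero reduction in $V_{B'^{+}}/\pi V_{B'^{+}}$. This reduction would lie both in $F_{\ell-2}(B'^{+},y'')$ and in the image of $W$, contrary to regularity.

Consider the balls $B'\subset B$ meeting $E$ all of whose strictly larger balls inside $B$ are regular. If such a ball is regular, choose any $y_{B'}\in E\cap B'$ and put $P_{B'}=Q_{y_{B'}}$. If it is not, choose witnesses $y'$ and $\ell'$. Since $B'^{+}$ is regular, Lemma~\ref{label} gives $\omega(I_{\ell'}(B'^{+},y'))>\omega(I)$. Apply the induction hypothesis to $B'$, $y'$ and $Q_{y'}\in\Gamma_{\ell'}(y')$. This defines the data on all subballs of $B'$, with $P_{B'}-Q_{y'}\in V_{B'^{+}}$. The required inclusions now follow from \eqref{near}.
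\end{proof}

Let $R$ be the number of possible values of $\omega$, and take $s=s_{2R+2}$. Apply the claim with $\ell=2R+1$ to each ball of level $1$ meeting $E$. Put $P_{\OO^n}=0$, and put $P_B=P_{B^+}$ if $B$ misses $E$. For $k\ge1$, let $g_k$ equal $P_B-P_{B^+}$ on each ball $B$ of level $k$.

Then $\|g_k\|_k\le r_{k-2}^m$ for $k\ge2$, so $g=\sum g_k\in(\Lambda^m)^t$. If $y\in E$ lies in a ball $B$ of level $k\ge1$, then $P_B\in\Gamma_0(y)+V_B$ by \eqref{transport}. Thus $P_B(y)$ is within $r_k^m$ of $H_y$. Letting $k\to\infty$ gives $g(y)\in H_y$, and Proposition~\ref{fin} is proved. \hfill$\Box$

\section{Composite functions}

\begin{proof}[Proof of Theorem~\ref{finite}]
If $f=\Phi(g)$ with $g$ of class $C^l$, then $J^l_bg$ satisfies (F) modulo degree $l$. One implication thus follows from Lemma~\ref{closed}.

Conversely, let $f\in\cF$ and fix $N$. The space $X^N$ is a finite union of copies of $\OO^{Nd}$. On one of them, let $M$ be the module over the Tate algebra generated by the vectors
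$$ (\Phi(G)(x_1),\dots,\Phi(G)(x_N)),\qquad G\in K[y]^t. $$
By Noetherianity, finitely many $G_1,\dots,G_e$ suffice.

Let $(a_1,\dots,a_N)$ be a point of this copy. For each $l$, the Chinese remainder theorem gives a polynomial vector which agrees modulo degree $l$ with a formal solution at each of the points $\varphi(a_i)$. By Krull's theorem, the Taylor series of the smooth vector $(f(x_1),\dots,f(x_N))$ at this point belongs to the formal module generated by $M$. Theorem~\ref{div} now gives smooth functions $\theta_j(x_1,\dots,x_N)$ with
$$ f(x_i)=\sum_j\theta_j(x_1,\dots,x_N)\,\Phi(G_j)(x_i),\qquad i=1,\dots,N. $$
The $\theta_j$ are bounded. So, at any $N$ points of $X$, the equation $f=\Phi(G)$ is satisfied by a polynomial vector $G$ whose Gauss norm is bounded independently of the points.

For $b\in E:=\varphi(X)$, put
$$ H_b=\{v\in K^t:\ A(a)v=f(a)\text{ for all }a\in\varphi^{-1}(b)\}. $$
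This affine subspace is non-empty by (F), and at most $t$ points of the fiber suffice to define it. Taking $N=st$ above verifies the hypothesis of Proposition~\ref{fin}. Hence there is a solution in $(\Lambda^m)^t$ for every $m$.
\end{proof}

Give $\Phi((\Lambda^m)^t)$ the quotient norm. It contains the Fr\'echet space $\cF$, and both embed continuously into the space of continuous functions. The closed graph theorem therefore yields

\begin{corollary}\label{bound}
For each $m$ there are $M$ and $C$ such that each $f\in\cF$ equals $\Phi(g)$ for some $g$ with $\|g\|_{(m)}\le C\|f\|_{(M)}$. \hfill$\Box$
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{crit}]
Lemma~\ref{closed} gives (i)$\Rightarrow$(ii).

(ii)$\Rightarrow$(iii). Fix $k$. By the open mapping theorem, there are $M$ and $C$ such that each $f$ in the image has a \emph{smooth} preimage $g$ with $\|g\|_{(k)}\le C\|f\|_{(M)}$. Put $l=M+1$, and let $b$ and $G$ be as in (C).

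Let $B_j$ be the ball of level $j$ containing $b$. Its preimage is a union of balls of level $j$. On these, the values of $\Phi(G)$ are $O(r_j^l)$, and so is the norm of its Taylor terms of degree $\ge l$. By \eqref{norms}, $\|\Phi(1_{B_j}G)\|_j=O(r_j^l)$. Hence $\|\Phi(1_{B_j}G)\|_{(M)}\to0$.

There are therefore smooth $g_j$ with $\Phi(g_j)=\Phi(1_{B_j}G)$ and $\|g_j\|_{(k)}\to0$. The Taylor series of $1_{B_j}G-g_j$ at $b$ lie in $\cR_b$ and converge to $G$ modulo degree $k$. The image of $\cR_b$ modulo degree $k$ is finite-dimensional, hence closed, so it contains the class of $G$.

(iii)$\Rightarrow$(i). Put $Z_m=\{g\in(\Lambda^m)^t:\Phi(g)=0\}$. Given $k$, let $l=l(k)>k$ correspond to $k+1$ in (C). We show, in the manner of Whitney's spectral theorem~\cite{Wh}, that
\begin{equation}\label{dense}
Z_m\text{ is dense in }Z_l\text{ for the norm }\|\cdot\|_{(k)},\qquad\text{for every }m\ge l.
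\end{equation}
Let $M$ correspond to $m$ in Corollary~\ref{bound}. Fix $g\in Z_l$ and $b\in\OO^n$. By Lemma~\ref{jets}(a),
$$ \Phi(J_b^lg)=\Phi(J_b^lg-g)=O(|\varphi-b|^l). $$
So some element of $\cR_b$ agrees with $J^l_bg$ modulo degree $k+1$. Let $G$ be its truncation modulo degree $N$, where $N>k$ and $\eta N\ge M+1$, with $\eta$ from Corollary~\ref{loj}. Lemma~\ref{jets}(c), applied in $\Lambda^{k+1}$, gives
$$ \|1_{B_j}(g-G)\|_{(k)}=O(r_j). $$
The vector $\Phi(G)$ vanishes to order $N$ on $\varphi^{-1}(b)$. By Corollary~\ref{loj}, $\|\Phi(1_{B_j}G)\|_j=O(r_j^{\eta N})$, and so $\|\Phi(1_{B_j}G)\|_{(M)}=O(r_j)$. Corollary~\ref{bound} provides $w_j$ with $\|w_j\|_{(m)}=O(r_j)$ and $1_{B_j}G-w_j\in Z_m$.

Thus, given $\varepsilon>0$, each point lies in a ball $B$ such that $1_Bg$ is within $\varepsilon$ of $Z_m$. Finitely many of these balls partition $\OO^n$. Since the norm is ultrametric, summation proves \eqref{dense}.

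Finally, let $f\in\cF$. We may assume that $l(k)$ increases with $k$. By Theorem~\ref{finite} there are solutions $g_k\in(\Lambda^{l(k)})^t$, and $g_{k+1}-g_k\in Z_{l(k)}$. Using \eqref{dense}, modify them successively so that $\|g_{k+1}-g_k\|_{(k)}\le1/k$. They converge to a solution lying in every $(\Lambda^k)^t$.
\end{proof}

\section{Chevalley estimates}

We now prove Theorem~\ref{cases}. Condition (C) is trivial at points $b\notin\varphi(X)$, so we consider only $b\in\varphi(X)$.

\begin{proof}[Proof in case {\rm (a)}]
On each copy of $\OO^d$, choose a non-zero $n\times n$ minor $\delta$ of the Jacobian matrix of $\varphi$. By compactness, its order of vanishing is at most some $\mu$ at all points of $X$. Let $b=\varphi(a)$, and let $r\in|K^\times|$ be small. By \eqref{norms}, there is $a_r$ with $|a_r-a|\le r$ and $|\delta(a_r)|\ge cr^\mu$, where $c>0$ is independent of $r$.

By Hensel's lemma, $\varphi(X)$ contains the ball $B_r$ with center $\varphi(a_r)$ and radius $r|\delta(a_r)|^2\ge c^2r^{2\mu+1}$. This ball lies within distance $r$ of $b$. For $G$ as in (C), inequality \eqref{norms} gives $\|G\|_{B_r}=O(r^l)$.

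If $G$ has order $j$ at $b$, one of its Taylor coefficients of degree $j$ stays bounded away from $0$ near $b$. Hence $\|G\|_{B_r}\ge c'r^{(2\mu+1)j}$ with $c'>0$, and so $l\le(2\mu+1)j$. Thus (C) holds with $l=(2\mu+1)k$.
\end{proof}

Case (b) rests on the algebraicity of formal relations.

\begin{lemma}\label{alg}
Let $V$ be a smooth affine variety over any field $L$, and let $\varphi$ and $A$ have entries in $R=L[V]$. For $b\in L^n$ and a set $Z$ of $L$-points of $\varphi^{-1}(b)$, put $\cR(Z)=\bigcap_{a\in Z}\ker\hat\Phi_a$. Then:
\begin{enumerate}
\item $\cR(Z)=\cR(Z')$ for some $Z'\subset Z$ whose cardinality is bounded in terms of $V$ and $\varphi$ only;
\item $\cR(Z)$ is generated by vectors with entries in the henselization $H$ of $L[y]$ at $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the integral closure of the image of $L[y]$ in $R$. It is finite over $L[y]$. It is also a product of normal domains, one for each connected component of $V$. Let $N\subset R^q$ be the $S$-module generated by the columns of $A$. A point $a\in Z$ lies over a maximal ideal $\fs$ of $S$, and $\hat\Phi_a$ factors as
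$$ L[[y-b]]^t\longrightarrow\widehat N_\fs\longrightarrow\widehat R_a^{\,q}. $$

We claim that the second map is injective. We may replace $V$ by the component containing $a$. Since $R$ is normal, the fraction field $Q$ of $S$ is algebraically closed in $L(V)$. Since $S$ is normal and excellent, $\widehat S_\fs$ is a domain whose fraction field $\widehat Q$ is separable over $Q$. Therefore $L(V)\otimes_Q\widehat Q$ is irreducible and reduced.

By flatness, $R'=R\otimes_S\widehat S_\fs$ is a subring of this domain. It is Noetherian, and its completion at $a$ is $\widehat R_a$. By Krull's theorem it embeds into $\widehat R_a$. Flatness also embeds $\widehat N_\fs$ into $(R')^q$, and the claim follows.

Thus $\ker\hat\Phi_a$ depends only on $\fs$. The number of such ideals over $b$ is at most the number of generators of the $L[y]$-module $S$, which proves (1). Next, $N\otimes_{L[y]}H$ is a direct sum of finite $H$-modules $N_\fs^h$, whose completions are the $\widehat N_\fs$. So $\cR(Z)$ is the completion of the kernel of $H^t\to\bigoplus N_\fs^h$, where the sum runs over the ideals lying under points of $Z$. This proves (2).
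\end{proof}

\begin{proof}[Proof in case {\rm (b)}]
Suppose that (C) fails for some $k$, with counterexamples $b_l$, $G_l$ for all $l$. Since $\varphi$ is Lipschitz, $\Phi(G_l)$ vanishes to order $l$ on the fiber over $b_l$ in $X$. By Lemma~\ref{alg}(1), $\cR_{b_l}$ is determined by points $a_{l,1},\dots,a_{l,s}$ of this fiber, with $s$ independent of $l$.

In the ultrapower $K^*$, these sequences define a point $b$, points $a_1,\dots,a_s$ over it and, coefficient by coefficient, a vector $G\in K^*[[y-b]]^t$. This vector is a formal relation at each $a_j$. Apply Lemma~\ref{alg}(2) over $K^*$. It gives an affine \'etale neighborhood $(U,u)$ of $b$, with $u$ rational, and a vector $G'$ of regular functions on $U$ with two properties. First, $G'\equiv G$ modulo degree $k$ at $u$. Second, $AG'=0$ in the local ring of $V\times_{\mathbb A^n}U$ at each point $(a_j,u)$.

These data and properties are given by finitely many polynomials, polynomial identities and non-vanishing conditions. By \L{}o\'s's theorem, such data exist over $K$ for almost all $l$. The Taylor series of the corresponding vector $G'_l$ lies in $\cR_{b_l}$ and agrees with $G_l$ modulo degree $k$. This is a contradiction.
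\end{proof}

Condition (C) can fail for analytic data. The example below adapts an idea of Paw\l{}ucki~\cite{Pa} from the real case.

\begin{example}\label{ex}
Choose distinct $u_1,u_2,\ldots\in\OO$ and put
$$ \Psi(u,w)=\sum_{i\ge0}\pi^i(u-u_1)\cdots(u-u_i)\,w^{i^2},\qquad \psi_j(w)=\Psi(u_j,w), $$
$$ \Theta(u,v,w)=\sum_{j\ge1}\pi^jv^{j^2}\,\frac{\Psi(u,w)-\psi_j(w)}{u-u_j}. $$
Take $X=\OO^3$, $\varphi=(u,v,vw)$, $A=(1,\Psi,\Theta)$ and $b_j=(u_j,0,0)$.

Each $\psi_i$ is a polynomial of degree $<i^2$. So the first $j-1$ terms of $\Theta$ add up to $G_1\circ\varphi+\Psi\cdot(G_2\circ\varphi)$, where $G_1,G_2$ are rational functions regular at $b_j$. Let $G$ be the Taylor polynomial of $(-G_1,-G_2,1)$ at $b_j$ of degree $<j^2$. Then $\Phi(G)=O(|\varphi-b_j|^{j^2})$.

If (C) held for $k=1$, then for large $j$ the module $\cR_{b_j}$ would contain a vector with invertible third entry. At the point $(u_j,0,0)$ we would obtain a formal identity $\Theta=H_1\circ\varphi+\Psi\cdot(H_2\circ\varphi)$. Its coefficient of $v^{j^2}$ gives
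$$ \bigl(\pi^j-(u-u_j)P_2\bigr)\Psi=\pi^j\psi_j+(u-u_j)P_1,\qquad P_1,P_2\in K[[u-u_j]][w]. $$
Hence $\Psi$ would be a rational function of $w$ over $K((u-u_j))$. This is impossible, since it has infinitely many non-zero coefficients with unbounded gaps between them.

By Theorems~\ref{finite} and~\ref{crit}, some equation $f=\Phi(g)$ with smooth $f$ therefore has solutions of every finite class but no smooth solution.
\end{example}

\section{Applications of the division and composition theorems}

Let $A$ be a $q\times t$ matrix over $\cT$, and let the columns of $D$ generate its kernel on $\cT^t$.

\begin{corollary}\label{cflat}
Each smooth solution of $Ag=0$ has the form $Dh$ with $h$ smooth. Thus $C^\infty(\OO^d)$ is flat over $\cT$.
\end{corollary}

\begin{proof}
By Lemma~\ref{flat}, $\hat g_a$ lies in the image of $D$ for every $a$. Apply Theorem~\ref{div} to $D$.
\end{proof}

Let $\mathcal D$ be the continuous dual of $C^\infty(\OO^d)$. Its elements are the distributions of finite order, also called tempered distributions (cf.~\cite{Co}).

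\begin{corollary}\label{distr}
For $\mu\in\mathcal D^t$, the system $A^{\top}\lambda=\mu$ has a solution $\lambda\in\mathcal D^q$ if and only if $D^{\top}\mu=0$. In particular, each distribution of finite order can be divided by any non-zero element of $\cT$.
\end{corollary}

\begin{proof}
Necessity is clear. If $D^\top\mu=0$, then $\mu$ vanishes on the kernel of $A$ by Corollary~\ref{cflat}. The image of $A$ is closed, so by the open mapping theorem $Ag\mapsto\mu(g)$ is a continuous functional on it. Extend this functional by the Hahn--Banach theorem.
\end{proof}

Let $\mathcal H$ be the ring of series $\sum c_\alpha T^\alpha\in\mathbb Q_p[[T_1,\dots,T_d]]$ of logarithmic growth, that is, with $|c_\alpha|=O((1+|\alpha|)^h)$ for some $h$. Put $\partial_i=(1+T_i)\,\partial/\partial T_i$.

\begin{corollary}
For each non-zero $P\in\mathbb Q_p[x_1,\dots,x_d]$, the operator $P(\partial_1,\dots,\partial_d)$ maps $\mathcal H$ onto itself.
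\end{corollary}

\begin{proof}
The smooth functions on $\mathbb Z_p^d$ are those with rapidly decreasing Mahler coefficients (cf.~\cite{Schi,Gl2}). So the Amice transform $\mu\mapsto\sum_\alpha\mu\bigl(\binom{x}{\alpha}\bigr)T^\alpha$ identifies $\mathcal D$ with $\mathcal H$. It carries multiplication by $x_i$ to $\partial_i$, and Corollary~\ref{distr} applies.
\end{proof}

The last corollary is the counterpart of Schwarz's theorem~\cite{Schw} for finite groups. The characteristic of $K$ may divide the order of the group.

\begin{corollary}
Let $\Delta\subset\mathrm{GL}_d(K)$ be a finite group, and let $\varphi_1,\dots,\varphi_n$ generate the algebra $S=K[x]^\Delta$. Each invariant smooth function $f$ on an invariant compact open subset of $K^d$ has the form $g(\varphi_1,\dots,\varphi_n)$ with $g$ smooth.
\end{corollary}

\begin{proof}
Let $b=\varphi(a)$. The maximal ideals of $K[x]$ over $b$ correspond to the points of the orbit $\Delta a$. Hence the Taylor series of $f$ at these points form an invariant element of $K[x]\otimes_S\widehat S_b$. Invariants commute with flat base change, so this element lies in $\widehat S_b$, which is a quotient of $K[[y-b]]$. Thus (F) holds, and Theorem~\ref{cases}(b) applies.
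\end{proof}

\end{document}
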